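\documentclass[aps,pre,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\tau_{\rm cov}}

\begin{document}
\title{Mixed-order phase transition in diffusion based spin models on networks: an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place the minimal, diffusion based spin model on the edges of a bipartite network and determine when its mixed-order transition survives. For networks in which the vertices on each side are equivalent, we prove that the critical magnetization becomes uniform on $[-1,1]$ if and only if the cover time of the network is small compared with the number of spins. On high-dimensional networks with $n$ vertices of degree $d$, the interval shrinks to a width which we find exactly, and it collapses at $(\ln n)/d=\ln2-1/2$. In the grand canonical ensemble, we obtain the scaling function of the triple point for these networks. The susceptibilities diverge with exponent $1$, which corrects the value $2$ reported for the minimal model.
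\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

Solvable spin models provide much of what is known about phase transitions that are neither first nor second order. The classic example is the Ising chain with $1/r^2$ couplings, in which a jump of the magnetization coexists with critical fluctuations \cite{Thouless}. Such transitions are now called mixed-order or hybrid. Bar and Mukamel solved a truncated version of this chain and introduced the name ``extreme Thouless effect'' for the case of the largest possible jump \cite{BarMukamel}.

A particularly simple example is the diffusion based model of Ref.~\cite{FFK}. At each step, a positive spin is flipped with probability $q$, and a negative one with probability $1-q$. At $q=1/2$ the distribution of the magnetization is a flat plateau covering $[-1,1]$. Fronczak and Fronczak \cite{FF} solved this model in the grand canonical ensemble. Their main result is that its three phases meet at a mixed-order triple point, where the magnetization jumps and the susceptibilities diverge. The exponent of the divergence was given as $2$. Their solution relies on the hamiltonian being a function of the magnetization alone.

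The closest model without this property is the network of extreme introverts and extroverts (XIE) \cite{Liu,BLSZ,BDZ}. Zia \emph{et al.} \cite{Zia} found its plateau by a mean-field argument and traced the edges of the plateau to rare agents which have no move available; see also Ref.~\cite{Ezz}. In both models every agent is coupled to all agents of the opposite type. These works therefore leave open whether the transition survives in a system with spatial structure, and what decides this.

In this paper, we answer both questions for a network model which contains the two examples as special cases. The main results are as follows.

(i) Suppose that the vertices on each side of the network are equivalent. Then the plateau covers $[-1,1]$ \emph{if and only if} $\cov/N\to0$, where $N$ is the number of spins and $\cov$ is the time a random walk needs to visit all vertices.

(ii) On high-dimensional networks with $n$ vertices of degree $d$, the plateau covers $[-m_*,m_*]$, where $m_*$ is an explicit function of $\lambda=\lim(\ln n)/d$. It vanishes at $\lambda_c=\ln2-1/2$.

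(iii) Whenever such a plateau exists, the grand canonical triple point is of mixed order. Its scaling function depends on the network only through $m_*$, and the susceptibility exponent is $1$.

In Sec.~\ref{SecPrev} we define the model and collect the inequalities that we need. Results (i) and (ii) are derived in Sec.~\ref{SecCan}, and result (iii) in Sec.~\ref{SecMain}. Section~\ref{SecSum} concludes.

\section{Background on the model and the methods}\label{SecPrev}

\subsection{Diffusion based spins on a network}

Let $G$ be a connected bipartite graph with sides $A$ and $B$, with $n$ vertices and $N$ edges. Parallel edges are allowed and are counted in the degrees $d_v$. We write $e=ij$ for an edge with $i\in A$ and $j\in B$. Each edge carries a spin $s_e=\pm1$. The number of positive spins is $N_+$, and the magnetization is $m=2N_+/N-1$.

A vertex of $A$ \emph{owns} the positive spins on its edges, and a vertex of $B$ owns the negative ones. Let $k_v$ be the number of spins owned by $v$. At each step a random edge is chosen. With probability $q$ its end in $A$ is activated, and otherwise its end in $B$. The activated vertex flips a randomly chosen spin that it owns, if there is one.

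A positive spin on $ij$ is thus flipped with probability $qd_i/(Nk_i)$. The reverse move has probability $(1-q)d_j/[N(k_j+1)]$. Detailed balance gives the stationary distribution
\begin{equation}\label{P}
P(\Omega)=\frac{a^{N_+}}{Z(a)}\prod_v\frac{k_v!}{d_v^{\,k_v}},\qquad a=\frac{1-q}{q}.
\end{equation}
For two vertices joined by $N$ edges, $P\propto a^{N_+}/\binom{N}{N_+}$, which is the model of Refs.~\cite{FFK,FF}. For the complete bipartite graph with $a=|B|/|A|$, Eq.~(\ref{P}) is the XIE model.

We call $G$ \emph{homogeneous} if its side-preserving automorphisms act transitively on $A$ and on $B$. The degrees then take the values $d_A$ and $d_B$. All limits refer to sequences of networks with $N\to\infty$. The letters $c$ and $C$ denote positive constants.

\subsection{Resistance, free field and cover time}

Regard each edge as a unit resistor, and let $R$ be the largest effective resistance between two vertices. Since $R\geq1/d_v$ for every $v$,
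\begin{equation}\label{nN}
\frac nN=\frac1N\sum_{e=ij}\Big(\frac1{d_i}+\frac1{d_j}\Big)\leq2R.
\end{equation}
For a function $\psi$ on the vertices, taken modulo constants, put $\mathcal E(\psi)=\sum_{e=ij}(\psi_i-\psi_j)^2$. The Gaussian free field $\eta$ has density proportional to $e^{-\mathcal E/2}$, and we normalize it by $\sum_v\eta_v=0$. The variance of $\eta_u-\eta_v$ is the resistance between $u$ and $v$. Hence
\begin{equation}\label{M}
M\equiv\E\max_v\eta_v\geq\sqrt{R/2\pi}.
\end{equation}
We write $M_A$ and $M_B$ for the expected maxima over the two sides.

The cover time $\cov$ is the expected time in which the simple random walk visits all vertices, from the worst starting point. Ding, Lee and Peres \cite{DLP} proved that on every connected network
\begin{equation}\label{DLP}
cNM^2\leq\cov\leq CNM^2,
\end{equation}
with universal constants.

\subsection{Three inequalities}

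\emph{Variance bound.} Suppose that a probability density is the product of $e^{-W}$ and a log-concave function, and that the Hessian $W''$ is positive. The Brascamp--Lieb inequality \cite{BL} states that
\begin{equation}\label{BL}
\Var F\leq\E\big[\nabla F\cdot(W'')^{-1}\nabla F\big].
\end{equation}

\emph{Gaussian comparison.} Let $\psi$ have density $e^{-W}$, let $F$ be convex and Lipschitz, and let $\gamma>0$. If $W-\mathcal E/2\gamma^2$ is convex, with the value $+\infty$ allowed, Harg\'e's inequality \cite{Harge} gives
\begin{equation}\label{Hup}
\E F(\psi-\E\psi)\leq\E F(\gamma\eta).
\end{equation}
If instead $W$ is twice continuously differentiable and strongly convex, and $W-\mathcal E/2\gamma^2$ is concave, then
\begin{equation}\label{Hlow}
\E F(\psi-\E\psi)\geq\E F(\gamma\eta).
\end{equation}

We verify Eq.~(\ref{Hlow}) by stochastic localization, a method due to Eldan which was applied to such comparisons in Ref.~\cite{EldanLehec}. Choose coordinates in which $\E\psi=0$ and $\gamma\eta$ is a standard Gaussian vector $\zeta$, so that $W''\leq1$. Observe the process $s\psi+\mathsf B_s$, where $\mathsf B$ is an independent Brownian motion. Let $\psi_s$ and $\Gamma_s$ be the conditional mean and covariance of $\psi$ at time $s$. Then $\psi_0=0$, $\psi_\infty=\psi$, and $d\psi_s=\Gamma_s\,d\tilde{\mathsf B}_s$ for a Brownian motion $\tilde{\mathsf B}$. The conditional potential has Hessian $W''+s$. So $\Gamma_s$ is bounded by Eq.~(\ref{BL}), and $\Gamma_s\geq(1+s)^{-1}$ by the Cram\'er--Rao inequality. The function $Q(s,y)=\E F(y+\zeta/\sqrt{1+s})$ is convex in $y$. By It\^o's formula, the drift of $Q(s,\psi_s)$ is
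\[
\tfrac12{\rm tr}\big\{[\Gamma_s^2-(1+s)^{-2}]\,\nabla_y^2Q\big\}\geq0.
\]
Comparing $s=0$ with $s=\infty$ gives Eq.~(\ref{Hlow}).

\emph{Two-replica inequality.} Fix numbers $p_v\in[0,1]$. For two vectors $x$ and $\tilde x$, set
\begin{equation}\label{mix}
y_v=(1-p_v)x_v+p_v\tilde x_v,\qquad\tilde y_v=x_v+\tilde x_v-y_v.
\end{equation}
If nonnegative functions satisfy $f_1(x)f_2(\tilde x)\leq f_3(y)f_4(\tilde y)$ for all $x$ and $\tilde x$, then
\begin{equation}\label{PL}
\int f_1\int f_2\leq\int f_3\int f_4.
\end{equation}
This is a four-function form of the Pr\'ekopa--Leindler inequality, of the type studied in Ref.~\cite{CEM}, and the usual proof applies. In one dimension, let $x(r)$ and $\tilde x(r)$, $0<r<1$, be the quantiles of the normalized $f_1$ and $f_2$. Then $y(r)$ and $\tilde y(r)$ increase, and their derivatives obey
\[
y'\tilde y'\geq x'\tilde x'=\frac{\int f_1\int f_2}{f_1(x)f_2(\tilde x)}.
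\]
A change of variables and the Cauchy--Schwarz inequality give Eq.~(\ref{PL}). Higher dimensions follow by integrating out one coordinate at a time.

\section{Canonical analysis}\label{SecCan}

Throughout this section $a=1$.

\subsection{Flatness of the plateau}\label{SecFlat}

We first show that the distribution of $m$ is flat on \emph{any} network with small $R$. We use the standard device of writing the factorials as Euler integrals. Given the spins, let $x_v>0$ be independent gamma variables with densities $d_v^{k_v+1}x^{k_v}e^{-d_vx}/k_v!$. Summing over the spins gives their joint density,
\begin{equation}\label{rho}
\rho(x)\propto\prod_et_e\,e^{-t_e},\qquad t_{e}=x_i+x_j.
\end{equation}
This density is log-concave. Because $k_v\leq d_v$, each $x_v$ is stochastically smaller than $1/d_v$ times a gamma variable of shape $d_v+1$, for any values of the spins. In particular $\langle x_v^2|\Omega\rangle\leq6$. Moreover, the event $\mathcal T_K=\{\max_et_e\leq2K\}$ satisfies
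\begin{equation}\label{tail}
1-P(\mathcal T_K)\leq\sum_vP(x_v>K)\leq\sum_v2^{d_v+1}e^{-Kd_v/2}.
\end{equation}

Define
\begin{gather*}
X=\frac1N\sum_{i\in A}d_ix_i,\qquad Y=\frac1N\sum_{j\in B}d_jx_j,\\
U=X-\min_Ax_i,\qquad V=Y-\min_Bx_j,\\
\sigma=X+Y,\qquad g=\sigma-U-V.
\end{gather*}
Given the spins, $NX$ and $N\sigma$ are gamma variables of shapes $N_++|A|$ and $N+n$. Therefore, in root mean square,
\begin{equation}\label{Xm}
X=\frac{1+m}{2}+O\big(\sqrt{n/N}\big),\quad\sigma=1+O\big(\sqrt{n/N}\big).
\end{equation}

The weight (\ref{rho}) does not change when a constant is added to all $x_i$ and subtracted from all $x_j$. To isolate this zero mode, let $\psi$ be the function $\psi_i=x_i$, $\psi_j=-x_j$, taken modulo constants. Then $t_e=\psi_i-\psi_j$ and $\sigma$ are linear functions of $\psi$. The functions $U$ and $V$ are convex, and $g=\min_A\psi-\max_B\psi$ is concave. The shift is restricted only by the positivity of all $x_v$. Hence, exactly,
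\begin{equation}\label{zero}
X=U+\xi\,(\sigma-U-V),
\end{equation}
where $\xi$ is uniform on $[0,1]$ and independent of $\psi$. The density of $\psi$ is proportional to
\begin{equation}\label{psi}
\max(g,0)\,e^{-W},\qquad W=\sum_e(t_e-\ln t_e).
\end{equation}

Next we bound the fluctuations of $U$. The Hessian of $W$ is the Laplacian of $G$ with edge resistances $t_e^2$. The gradient of $U$ describes a unit current between the vertex $i^*$ at which $x_i$ is smallest and the distribution $d_i/N$ on $A$. By averaging point-to-point currents, one can carry it by a flow $\theta$ which depends only on $i^*$ and has $\sum_e\theta_e^2\leq R$. Equation~(\ref{BL}) and Thomson's principle give
\[
\Var U\leq\Big\langle\sum_e\theta_e^2\,t_e^2\Big\rangle.
\]

Now condition on the spins, on $i^*$, and on the value $u=x_{i^*}$. The variables on $B$ are unaffected, and every other $x_i$ is conditioned to exceed $u$. A gamma density of shape at least one is log-concave, so $x_i-u$ is stochastically smaller than the unconditioned $x_i$. The conditional mean of $t_e^2$ is thus at most $2(2u^2+12)+12$. Since $\langle u^2\rangle\leq6$, and the same argument applies to $V$,
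\begin{equation}\label{varU}
\Var U\leq60R,\qquad\Var V\leq60R.
\end{equation}

Equations (\ref{nN}), (\ref{Xm}), (\ref{zero}) and (\ref{varU}) yield, in root mean square,
\begin{equation}\label{flat}
m=2\langle U\rangle-1+2\xi\big(1-\langle U\rangle-\langle V\rangle\big)+O(\sqrt R).
\end{equation}
Thus, for $R\to0$, the magnetization is uniform between $2\langle U\rangle-1$ and $1-2\langle V\rangle$. It remains to locate these two edges.

\subsection{Exact criterion for the full plateau}\label{SecCrit}

\textbf{Result 1.} \emph{For homogeneous networks, the distribution of $m$ converges to the uniform distribution on $[-1,1]$ if and only if}
\begin{equation}\label{crit}
\cov/N\to0.
\end{equation}
\emph{In that case $m$ differs from a uniform variable by $O(\sqrt{\cov/N})$ in root mean square.}

By Eq.~(\ref{DLP}), condition (\ref{crit}) is equivalent to $M\to0$.

We start with a bound which will be used twice. Let $F(\psi)$ be convex, positively homogeneous, and unchanged by adding a constant to $\psi$ on one side. Examples are $U$ and $V$. By symmetry, the mean of $\psi$ given $\mathcal T_K$ is constant on each side, so subtracting it does not alter $F$. On the convex set $\mathcal T_K$ one has $1/t_e^2\geq1/4K^2$. Equation~(\ref{Hup}) therefore gives
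\begin{equation}\label{cut}
\langle F\,|\,\mathcal T_K\rangle\leq2K\,\E F(\eta).
\end{equation}

\emph{The condition is sufficient.} Let $M\to0$. Given the free field on $B$, its values on $A$ are independent and have variance $1/d_A$. Averaging out their conditional means by Jensen's inequality gives $M\geq c\sqrt{\ln|A|/d_A}$. In addition, $d_A\geq1/R\geq1/(2\pi M^2)$. The same bounds hold for $B$, so Eq.~(\ref{tail}) gives $1-P(\mathcal T_2)\leq e^{-c/M^2}$ for small $M$.

Since $\E U(\eta)=M_A\leq M$ and $\langle U^2\rangle\leq6$, Eq.~(\ref{cut}) shows that $\langle U\rangle=O(M)$. Likewise $\langle V\rangle=O(M)$. Equations (\ref{flat}) and (\ref{M}) then give $m=2\xi-1+O(M)$.

\emph{The condition is necessary.} Assume that $m$ becomes uniform on $[-1,1]$. The argument has five steps.

\emph{Step 1: the degrees diverge.} By Eq.~(\ref{P}), a spin is positive with probability at least $1/(1+d_A)$, whatever the other spins are. If $d_A$ stayed bounded along a subsequence, $m$ would stay away from $-1$. Hence $d_A\to\infty$, and similarly $d_B\to\infty$. By Eq.~(\ref{Xm}), $X$ becomes uniform on $[0,1]$ and $\sigma\to1$.

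\emph{Step 2: each vertex follows the zero mode.} Fix $o\in A$. The variable $x_o$ has a log-concave density, because it is a marginal of $\rho$ \cite{BL}. By the gamma bound, any limit of its distribution is supported on $[0,1]$, and the moments converge. The limit is log-concave and has mean $\lim\langle X\rangle=1/2$.

Such a distribution has variance at most $1/12$. Indeed, if it has a density $f$, then $f>1$ only on an interval, say $(c_1,c_2)$. So $\int_0^1(f-1)(x-c_1)(x-c_2)\,dx\leq0$, which is the claimed bound. Otherwise it is a point mass.

By homogeneity, $\Cov(x_o,X)=\Var X\to1/12$. Consequently
\[
\langle(x_o-X)^2\rangle=\Var x_o-\Var X\to0.
\]
The same holds on $B$ with $Y$ in place of $X$. Put $h_i=x_i$ and $h_j=1-x_j$. Then $\max_v\langle(h_v-X)^2\rangle\to0$.

\emph{Step 3: $R\to0$.} We use an argument of the Mermin--Wagner type \cite{MW}, in which two replicas are mixed by a slowly varying angle. Take $p_v=\sin^2\vartheta_v$ in Eq.~(\ref{mix}), with $0\leq\vartheta_v\leq\pi/4$, and let $\delta_v=\tilde x_v-x_v$. For each edge,
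\begin{align*}
&(y_i+y_j)(\tilde y_i+\tilde y_j)-t_e\tilde t_e\\
&\quad=p_i(1-p_i)\delta_i^2+p_j(1-p_j)\delta_j^2\\
&\qquad+(p_i+p_j-2p_ip_j)\delta_i\delta_j.
\end{align*}
This is nonnegative if $\delta_i\delta_j\geq0$. Otherwise it is at least $-\sin^2(\vartheta_i-\vartheta_j)|\delta_i\delta_j|$. In that case positivity of $x$ and $\tilde x$ also gives $|\delta_i\delta_j|\leq t_e\tilde t_e$. The exponential factors in Eq.~(\ref{rho}) are conserved by the mixing. Therefore
\begin{equation}\label{rot}
\frac{\rho(y)\rho(\tilde y)}{\rho(x)\rho(\tilde x)}\geq\prod_{e=ij}\cos^2(\vartheta_i-\vartheta_j)\geq e^{-2\mathcal E(\vartheta)}.
\end{equation}

Let $o,o'$ be two vertices at resistance $R$. Let $\vartheta$ be the electric potential with $\vartheta_o=0$ and $\vartheta_{o'}=\pi/4$, so that $\mathcal E(\vartheta)=\pi^2/16R$. Suppose that $h_o,h_{o'}\in[0,\frac15]$ in the replica $x$, and $h_o,h_{o'}\in[\frac45,1]$ in the replica $\tilde x$. By Step 2, each of these events has probability tending to $1/5$. The mixture $y$ then has $h_{o'}-h_o\geq1/5$.

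Apply Eq.~(\ref{PL}) with $f_1,f_2,f_3$ equal to $\rho$ restricted to these three events, and with $f_4=e^{2\mathcal E(\vartheta)}\rho$. The result is
\[
P\big(h_{o'}-h_o\geq\tfrac15\big)\geq\big[\tfrac1{25}-o(1)\big]\,e^{-\pi^2/8R}.
\]
The left side tends to zero by Step 2. Hence $R\to0$.

\emph{Step 4: the constraints become inactive.} Equation~(\ref{flat}) now forces $\langle U\rangle,\langle V\rangle\to0$. So $g\to1$, and $\min_Ax_i=X-U$ exceeds $1/2$ with probability tending to $1/2$.

Given the spins, the $x_i$ are independent. By the gamma bound and Cram\'er's theorem, each is below $1/2$ with probability at least $e^{-d_A[\lambda_c+o(1)]}$, where $\lambda_c=\ln2-1/2$. It follows that $\ln|A|\leq[\lambda_c+o(1)]d_A$, and similarly for $B$. Since $\lambda_c<\ln(e/2)$, Eq.~(\ref{tail}) gives $P(\mathcal T_2)\to1$. Thus the nonnegative convex function
\[
\Phi(\psi)=\max\big\{U+V,\;2(1-g),\;\max_et_e-4\big\}
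\]
tends to zero in probability.

\emph{Step 5: comparison with the free field.} Continue the function $t-\ln t$ from $[\frac12,5]$ to the whole line, keeping its second derivative constant on each of the two added half-lines. Call the result $W_0$, so that $1/25\leq W_0''\leq4$. Let $\nu$ be the distribution of $\psi$ with density proportional to $\exp[-\sum_eW_0(t_e)]$, with no constraint.

On the set $\Phi\leq1$ one has $\frac12\leq g\leq t_e\leq5$. There the density (\ref{psi}) is proportional to that of $\nu$, times the factor $g\in[\frac12,5]$. Step 4 therefore implies
\begin{equation}\label{gap}
\nu(\Phi\leq\delta\,|\,\Phi\leq1)\to1\quad\text{for every }\delta>0.
\end{equation}

The function $\Phi$ is a maximum of affine functions, each of which has variance at most $4R$ under the free field. By Eq.~(\ref{BL}), $\Var\Phi\leq100R\to0$ under $\nu$ conditioned on any convex set.

Suppose that $\nu(\Phi\leq1)\leq1/2$ along a subsequence. The distribution of $\Phi$ is continuous, so there is $r\in(1,\infty]$ with $\nu(\Phi\leq r)=2\nu(\Phi\leq1)$. Condition on the convex set $\Phi\leq r$. Then half of the mass has $\Phi>1$, while by Eq.~(\ref{gap}) almost half has $\Phi\leq1/2$. This contradicts the variance bound.

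Hence $\nu(\Phi\leq\delta)\geq1/2-o(1)$ for every $\delta>0$, and the variance bound gives $\E_\nu\Phi\to0$. The mean of $\psi$ under $\nu$ is constant on each side. Equation~(\ref{Hlow}) with $\gamma=1/2$ thus yields
\[
\tfrac12(M_A+M_B)\leq\E_\nu(U+V)\leq\E_\nu\Phi\to0.
\]
Finally, the averages of $\eta$ over $A$ and $B$ differ by a Gaussian variable of variance at most $R$. So $M\leq M_A+M_B+\sqrt R\to0$, which completes the proof of Result 1.

As an application, take a periodic cubic lattice of fixed dimension $D$ and even side $L\to\infty$, with $\kappa$ spins on every bond. Here $N=\kappa DL^D$. The cover time is of order $L^2$, $L^2\ln^2L$ and $L^D\ln L$ for $D=1$, $D=2$ and $D\geq3$, respectively \cite{LevinPeres}. The full plateau is therefore present exactly when
\begin{equation}\label{lattice}
\kappa\gg\begin{cases}L&\text{for }D=1,\\ \ln^2L&\text{for }D=2,\\ \ln L&\text{for }D\geq3.\end{cases}
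\end{equation}
The minimal model has $\cov=1$, and so it satisfies the criterion trivially.

\subsection{Partial plateau and its collapse}\label{SecPart}

We now consider the marginal regime. Let $G$ be vertex-transitive with degree $d$. Let $\Delta$ be its Laplacian, and let $\Delta^+$ be the pseudoinverse, which is the covariance of $\eta$. We call a sequence of such networks \emph{high-dimensional} if
\begin{equation}\label{high}
\max_{u,v}\big|d\,\Delta^+_{uv}-\delta_{uv}\big|\to0.
\end{equation}
Let $J(w)=w-1-\ln w$ for $0<w\leq1$, and $J(w)=0$ for $w>1$.

\textbf{Result 2.} \emph{On high-dimensional networks with $(\ln n)/d\to\lambda<\infty$, the distribution of $m$ converges to the uniform distribution on $[-m_*,m_*]$, where}
\begin{equation}\label{mstar}
m_*=\max(2w-1,0),\qquad J(w)=\lambda,\quad0<w\leq1.
\end{equation}
\emph{In particular, $m_*>0$ if and only if $\lambda<\lambda_c=\ln2-1/2$.}

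Let $\kappa_{uv}$ be the number of edges between $u$ and $v$. Inserting Eq.~(\ref{high}) into $(\Delta\Delta^+)_{uv}=\delta_{uv}-1/n$ gives $\kappa_{uv}/d=1/n+o(1)$, uniformly in $u$ and $v$. The case $u=v$ shows that $n\to\infty$. Hence $\max\kappa_{uv}/d\to0$ and $d\to\infty$. Equation~(\ref{high}) also gives $R=O(1/d)$, so Eq.~(\ref{flat}) applies. An automorphism exchanges the two sides, and therefore $\langle U\rangle=\langle V\rangle$.

We first show that all vertices of $A$ see almost the same environment. Define
\[
F_i=\frac1d\sum_j\kappa_{ij}\,|x_j-Y|,
\]
which is a convex function of $\psi$. For the free field, Eq.~(\ref{high}) gives $\E F_i(\eta)=O(d^{-1/2})$. Furthermore, $F_i(\eta)$ is a maximum over signs of linear functions, whose variances are at most $d^{-1}[\sum_j(\kappa_{ij}/d)^2+o(1)]=o(1/d)$. Gaussian concentration then gives
\[
\E\max_iF_i(\eta)\leq O(d^{-1/2})+\sqrt{o(1/d)\ln n}\to0.
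\]
By Eq.~(\ref{tail}), there is a fixed $K$ with $P(\mathcal T_K)\to1$. Equation~(\ref{cut}) shows that $\max_iF_i\to0$ in probability in our model as well.

Now condition on the variables on $B$. We may assume that $\max_iF_i=o(1)$ and $Y\leq2$. The $x_i$ are independent, with densities proportional to $e^{d\,\ell_i(x)}$ on $x>0$, where
\[
\ell_i(x)=\frac1d\sum_j\kappa_{ij}\ln(x+x_j)-x.
\]
The derivative satisfies
\[
\Big|\ell_i'(x)-\frac1{x+Y}+1\Big|\leq\frac{F_i}{x^2},\qquad-1\leq\ell_i'(x)\leq\frac1x-1.
\]
The first bound shows that, up to a constant, $\ell_i$ is uniformly close to $\ln(x+Y)-x$ on compact subsets of $(0,\infty)$. The second controls the regions near $0$ and $\infty$. Laplace's method therefore gives
\begin{equation}\label{ld}
P(x_i\leq u\,|\,x_B)=e^{-d[J(u+Y)+o(1)]},
\end{equation}
uniformly in $i$, in $Y$, and for $u$ in compact subsets of $(0,\infty)$.

There are $|A|=e^{d[\lambda+o(1)]}$ independent variables. If $u+Y$ stays below $w$ by a fixed amount, then with high probability none of them is below $u$. If $\lambda>0$ and $u+Y$ stays above $w$ by a fixed amount, then with high probability at least one is. Thus, in probability,
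\[
\min_Ax_i=\max(w-Y,0)+o(1).
\]
For $\lambda=0$, where $w=1$, the upper bound follows instead from $\min_Ax_i\leq X$. Since $X+Y\to1$, we obtain
\begin{equation}\label{Umin}
U=\min(X,1-w)+o(1).
\end{equation}

Pass to a subsequence along which $\langle U\rangle\to U_0\leq1/2$. By Sec.~\ref{SecFlat}, $U\to U_0$ in probability, and $X$ becomes uniform on $[U_0,1-U_0]$. If $U_0<1/2$, then $X>U_0$ almost surely in the limit, and Eq.~(\ref{Umin}) forces $U_0=1-w$. If $U_0=1/2$, it forces $1-w\geq1/2$. In both cases $U_0=\min(1-w,1/2)$, which proves Eq.~(\ref{mstar}).

The plateau closes linearly, $m_*\simeq2(\lambda_c-\lambda)$. For small $\lambda$ one has $1-w\simeq\sqrt{2\lambda}$. Formally substituting $\lambda=(\ln2L)/L$ reproduces the mean-field edge $\sqrt{(\ln L^2)/L}$ of the $L\times L$ XIE model \cite{Zia}.

An example is the hypercube of dimension $D\to\infty$ with $\kappa$ spins on every bond. Its Laplacian has eigenvalues $2\kappa j$ with multiplicities $\binom Dj$. On a vertex-transitive graph, the entries of a spectral projector are bounded by its rank divided by $n$. So the left side of Eq.~(\ref{high}) is at most
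\[
2^{-D}\Big[1+\sum_{j\geq1}\binom Dj\Big|\frac D{2j}-1\Big|\Big]\to0.
\]
Here $\lambda=(\ln2)/\kappa$. Consequently, the hypercube has a plateau for every $\kappa\geq4$ and none for $\kappa\leq3$.

\section{Grand canonical analysis}\label{SecMain}

\subsection{Structure of the phase diagram}

Take a family of networks $G_N$, labeled by their numbers of spins, and let $P_N$ be the distribution (\ref{P}) at $a=1$. We give a configuration on $G_N$ the weight
\begin{equation}\label{gc}
c_N\,b^Na^{N_+}P_N(\Omega),
\end{equation}
where $b$ is the fugacity. The factors $c_N>0$ correspond to the additive constant in the hamiltonian, which the dynamics does not fix. The ensemble of Ref.~\cite{FF}, without the empty system, has two vertices and $c_N=N+1$. We keep the same growth and assume that
\begin{equation}\label{cN}
\sum_{N\leq x}c_N\sim Cx^2\qquad(x\to\infty).
\end{equation}

This can be arranged whenever the ratio of consecutive sizes tends to one. For Sec.~\ref{SecPart}, one such family consists of the products of the $D$-dimensional hypercube with cycles of even length between $2D$ and $4D$. The spectral estimate given above applies to it, again with $\lambda=(\ln2)/\kappa$.

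The three phases of Ref.~\cite{FF} are present as soon as $n/N\to0$. To see this, note that $te^{-t}\leq e^{-\delta t}/[e(1-\delta)]$ for $0<\delta<1$. Hence
\[
Z(1)=\prod_vd_v\int\prod_et_ee^{-t_e}\,dx\leq e^{-N}(1-\delta)^{-N}\delta^{-n}.
\]
Each of the two saturated configurations contributes at least $e^{-N}$ to $Z(1)$, because $d!\geq(d/e)^d$. Since $\delta$ is arbitrary, both have probability $e^{-o(N)}$ under $P_N$. It follows that
\[
Z(a)/Z(1)=\max(1,a)^Ne^{o(N)},
\]
and that the canonical magnetization tends to $-1$ for $a<1$ and to $+1$ for $a>1$.

The sum of the weights (\ref{gc}) therefore converges in region III, where $b<1$ and $ab<1$. It diverges in region I ($a<1$, $b>1$) and in region II ($a>1$, $ab>1$). When a cutoff on $N$ is removed in these two regions, the weight escapes to infinite systems, and $\langle m\rangle\to-1$ and $+1$, respectively. The three regions meet at $a=b=1$.

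\subsection{Mixed-order transition}

Near the triple point we use the coordinates
\begin{equation}\label{coord}
\varepsilon=-\ln(b\sqrt a),\qquad z=\frac{\ln a}{2\varepsilon}.
\end{equation}
Region III is given by $\varepsilon>0$ and $|z|<1$. The variable $\varepsilon$ measures the distance to the triple point, and $z$ labels the direction of approach. The susceptibilities are $\chi_a=\partial\langle m\rangle/\partial a$ and $\chi_b=\partial\langle m\rangle/\partial b$.

\textbf{Result 3.} \emph{Suppose that under $P_N$ the magnetization becomes uniform on $[-m_*,m_*]$, as in Results 1 and 2. Then, as $\varepsilon\to0$ at fixed $z$,}
\begin{align}
\langle m\rangle&\to m_*S(m_*z),\label{sm}\\
\varepsilon\chi_a&\to\tfrac12(1+z)\,m_*^2\,S'(m_*z),\label{sa}\\
\varepsilon\chi_b&\to z\,m_*^2\,S'(m_*z),\label{sb}
\end{align}
\emph{where}
\begin{align}
S(z)&=\frac1z-\frac{1-z^2}{z^2}\artanh z,\label{S}\\
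S'(z)&=\frac{2(\artanh z-z)}{z^3}>0.\nonumber
\end{align}
At $z=0$ these functions take their limiting values, $S(0)=0$ and $S'(0)=2/3$.

For the derivation, let the distribution of $m$ under $P_N$ converge to an arbitrary limit $\Pi$. With $y=\varepsilon N$, one has $b^Na^{N_+}=e^{-y(1-zm)}$. By Eq.~(\ref{cN}), the measure which puts mass $\varepsilon^2c_N$ at $y=\varepsilon N$ converges to $2Cy\,dy$. Its mass on $[0,y]$ is $O(y^2)$, uniformly in $\varepsilon$. The factor $e^{-y(1-zm)}\leq e^{-y(1-|z|)}$ therefore controls the tail. Thus the grand canonical distribution of $(y,m)$ converges, with all its moments, to
\begin{equation}\label{joint}
{\rm const}\times y\,e^{-y(1-zm)}\,dy\;\Pi(dm).
\end{equation}
Integration over $y$ gives
\begin{equation}\label{SPi}
\langle m\rangle\to S_\Pi(z)=\frac{\int m\,(1-zm)^{-2}\,\Pi(dm)}{\int(1-zm)^{-2}\,\Pi(dm)}.
\end{equation}
For uniform $\Pi$ the integrals are elementary, and Eqs.~(\ref{sm}) and (\ref{S}) follow.

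The derivatives of $\langle m\rangle$ are covariances, so they converge too:
\begin{align*}
\partial_z\langle m\rangle&=\Cov(m,ym)\to S_\Pi'(z),\\
\varepsilon\,\partial_\varepsilon\langle m\rangle&=-\Cov\big(m,y(1-zm)\big)\to0.
\end{align*}
The second limit holds because $y(1-zm)$ is independent of $m$ under Eq.~(\ref{joint}). Equations (\ref{sa}) and (\ref{sb}) now follow from
\[
a\,\partial_a=-\frac12\partial_\varepsilon+\frac{1+z}{2\varepsilon}\partial_z,\qquad
b\,\partial_b=-\partial_\varepsilon+\frac z\varepsilon\partial_z.
\]

For $m_*>0$, the limit of $\langle m\rangle$ depends on the direction of approach, so the magnetization is discontinuous at the triple point. At the same time $\chi_a$ diverges as $\varepsilon^{-1}$, and so does $\chi_b$ for $z\neq0$. The transition is of mixed order. For $m_*=0$, both the dependence on direction and the $\varepsilon^{-1}$ divergence disappear.

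The scaling function also determines the plateau. Indeed, expand the identity $\int[m-S_\Pi(z)](1-zm)^{-2}\Pi(dm)=0$ in powers of $z$. The term of order $z^k$ expresses the $(k+1)$th moment of $\Pi$ through the lower ones. Together with Result 1, this gives the following statement. \emph{Among homogeneous families for which $\Pi$ exists, the triple point has the scaling function of the minimal model if and only if $\cov/N\to0$.}

Finally, we compare Eqs.~(\ref{sa}) and (\ref{sb}) with Ref.~\cite{FF}. Along a ray one has $1-b\simeq\varepsilon(1+z)$, $1-ab\simeq\varepsilon(1-z)$ and $1-a\simeq-2\varepsilon z$. With these substitutions, the closed formulas for $\chi_a$ and $\chi_b$ given there reduce to ours with $m_*=1$. The exponent $2$ was read off from the terms $(1-b)/(1-ab)^2$ and $(1-a)/(2-ab-b)^2$. However, their numerators also vanish at the triple point, and both terms are of order $\varepsilon^{-1}$. The exponent of the minimal model is therefore $1$ as well.

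\section{Concluding remarks}\label{SecSum}

We have shown that the mixed-order triple point of Ref.~\cite{FF} belongs to a large class of interacting models, and we have characterized that class among homogeneous networks. The magnetization is the zero mode of an interface confined between two walls. The fluctuations of the interface repel it from the walls, as in the entropic repulsion of Ref.~\cite{BEF}. The cover time measures how much room they leave.

The results also bear on the problem, raised in Ref.~\cite{FF}, of recognizing a hybrid transition. A jump of the canonical magnetization from $-1$ to $+1$ requires only a diverging mean degree, and it does not imply critical fluctuations. On the hypercube the jump is the same for three and for four spins per bond, but only the second model has a plateau.

Three questions remain open. Equation~(\ref{flat}) holds on every network, but we have used homogeneity to locate the edges of the plateau. For the lattices of Eq.~(\ref{lattice}), we have not computed the distribution of $m$ when $\kappa$ is comparable to the threshold. Nor have we determined, for general networks, the order of the transitions on the boundary of region III away from the triple point.

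\end{document}
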